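# Analytic smoothing for ultra-parabolic equations from one energy estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao and Xu proved that solutions of ultra-parabolic equations with analytic coefficients and $H^s$ data are analytic in all space variables at positive times. We give a short, self-contained proof. We translate a frequency-truncated solution along a complex path that moves only in the directions of diffusion. One energy estimate and Cauchy's inequalities then bound all derivatives at once. The proof also lowers the exponent of the time weight from $\delta+2r$, $\delta>1$, to the optimal $r+\frac12$, and it does not require the drift to be nilpotent.

## 1. Introduction

Let $1\le m\le n$ and $T>0$, and let $B$ be a real $n\times n$ matrix. We consider

$$
\partial_tu+Bx\cdot\nabla u+\sum_{k=1}^m b_k\partial_ku+b_0u-\sum_{j,k=1}^m a_{jk}\partial_j\partial_ku=g,\qquad u(0)=u_0, \tag{1}
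$$

where $a_{jk},b_\ell,g\in C^\infty([0,T]\times\mathbb R^n)$. Write $e_1,\dots,e_n$ for the standard basis. We assume:

* **(A1)** The vectors $B^qe_p$, with $1\le p\le m$ and $0\le q\le r$, span $\mathbb R^n$.
* **(A2)** The matrix $(a_{jk}(t,x))$ is real, symmetric and at least $\Lambda^{-1}\mathrm{Id}$, for a constant $\Lambda>0$.
* **(A3)** There is $K$ such that, for all $t\in[0,T]$ and $\alpha\in\mathbb N^n$,
$$
\|\partial^\alpha a_{jk}(t)\|_{L^\infty}+\|\partial^\alpha b_\ell(t)\|_{L^\infty}+\|\partial^\alpha g(t)\|_{L^2}\le K^{|\alpha|+1}\alpha!.
$$

For $u_0\in H^s$, a *solution* is an element of $L^\infty(0,T;H^s)\cap C([0,T];\mathcal D')$ that satisfies (1) in distributions. As in [CX], $\mathcal A(\Omega)$ is the space of functions $\varphi$ with $\|\partial^\alpha\varphi\|_{L^\infty(\Omega)}\le C^{|\alpha|+1}\alpha!$ for some $C$ and all $\alpha$.

**Theorem.** *Assume (A1)–(A3). Let $s\in\mathbb R$ and $u_0\in H^s(\mathbb R^n)$.*

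*(i) Problem (1) has a unique solution $u$.*

*(ii) There is $L$ such that, for all $\alpha\in\mathbb N^n$,*
$$
\sup_{0<t\le T}t^{(r+\frac12)|\alpha|}\,\|\partial^\alpha u(t)\|_{H^s}\le L^{|\alpha|+1}\alpha!. \tag{2}
$$

*(iii) We have $u(t)\in\mathcal A(\mathbb R^n)$ for every $t>0$. Moreover, $u$ is $C^\infty$ on $]0,T]$ with values in the real-analytic functions on $\mathbb R^n$: $u\in C^\infty(]0,T];\mathcal A(\Omega))$ for every bounded open $\Omega$.*

### Relation to the theorem of Cao and Xu

This contains [CX, Theorem 1.1]. Their drift is $X=Bx\cdot\nabla$, and their iterated brackets are $X_{p,q}=B^qe_p\cdot\nabla$. Their hypothesis $(H_1)$ is therefore (A1) together with a nilpotency condition. Their estimate is (2) with $\delta+2r$, $\delta>1$, in place of $r+\frac12$. It follows from (2) on multiplying $L$ by $\max(1,T)^{\delta+r-1/2}$.

Two points in their statement need interpretation.

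* Their $(H_3)$ is printed with $L^2$ norms on the coefficients. This implies (A3) by Sobolev embedding. However, $a_{11}\ge\Lambda^{-1}$ cannot belong to $L^2(\mathbb R^n)$. The meaningful hypothesis is the $L^\infty$ bound in (A3), which is also the one used in [CXX1].
* They write $u\in C^\infty(]0,T];\mathcal A(\mathbb R^n))$. The bounds on *time* derivatives here must be read locally in $x$, as in (iii). Even for Kolmogorov's equation, $\partial_tu(t)$ can be unbounded on $\mathbb R^n$ (Section 5).

### Previous results

Smoothness for $t>0$ follows from Hörmander's theorem [H], and local Gevrey regularity from Derridj and Zuily [DZ]. For constant diffusion coefficients, an explicit Fourier formula gives analytic and even ultra-analytic smoothing. See Morimoto and Xu [MX], and Alphonse and Bernier [AB], where the exponent $r+\frac12$ appears.

For variable coefficients, Cao, Xu and Xu treated a linear equation [CXX1] and later a nonlinear model [CXX2], both in two dimensions. To my knowledge, the only previous proof of the general theorem is that of [CX]. It has four stages:

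1. Construct Schwartz-class solutions by duality in weighted Sobolev spaces.
2. Regularize the datum and the source.
3. Estimate every power $H_{\delta,p}^du$ of certain time-dependent vector fields, by induction on $d$ with Leibniz sums.
4. Recover ordinary derivatives through a second, recursively defined family of fields and a triangular elimination.

### What is new

The proof below replaces all four stages by a single estimate, (8), which gives existence and analyticity together. It uses no induction on the order of spatial derivatives and no weights in $x$. Its ingredients are a Gårding inequality and an explicit path, and both are proved here.

It also gives the optimal exponent for variable coefficients and allows any $B$ satisfying (A1). For instance, the friction term of the Fokker–Planck equation can be included in $B$.

The idea is as follows. Translating a solution along a path $h(t)$ with $h(0)=0$ leaves the initial datum unchanged. It translates the coefficients and adds a term $h'\cdot\nabla$ to the equation. If $h'$ lies in the directions of diffusion, the dissipation absorbs this term, *even when $h$ is complex*. In coordinates that follow the drift, these directions vary with time, and by (A1) such paths reach every point of $\mathbb C^n$.

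The tools have precedents. Complex translation along straight lines is a known method for nondegenerate parabolic equations, used by Grujić and Kukavica [GK] and related to [FT, An]. Lü and Wang [LW] apply it to Galerkin approximations of a stochastic heat equation. Lemma 3 is the upper bound in Seidman's estimate for fast controls [S], proved by a classical explicit formula (see [Z, Part I, Chapter 1]). For controlled paths in kinetic regularity theory, see [DMNZ]. Finally, the fields $H_{\delta,p}$ of [CX] have the form $h(t)\cdot\nabla$ for particular paths of the above kind. In effect, we estimate the exponential of such a field instead of its powers.

## 2. Preparations

Functions are complex-valued. Constants $C$ may change from line to line. In Sections 2 and 3 they never depend on $t,t_0,z,N$ or $\alpha$.

### 2.1. Removing the drift

Put
$$
v(t,y)=u(t,e^{tB}y),\qquad D_p=D_p(t)=(e^{-tB}e_p)\cdot\nabla_y\quad(1\le p\le m).
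$$
By the chain rule, (1) is equivalent to
$$
\partial_tv=Av+f,\quad v(0)=u_0,\qquad A=\sum_{j,k=1}^mD_j\,\tilde a_{jk}D_k+\sum_{k=1}^m\tilde b_kD_k+\tilde b_0. \tag{3}
$$
Here $\tilde a_{jk}$, $\tilde b_k$, $\tilde b_0$ and $f$ are, respectively, $a_{jk}$, $-b_k-\sum_j\partial_ja_{jk}$, $-b_0$ and $g$, evaluated at $(t,e^{tB}y)$.

We have $(\alpha+\beta)!\le2^{|\alpha+\beta|}\alpha!\beta!$ and $\alpha!\le|\alpha|!\le n^{|\alpha|}\alpha!$. Hence derivative bounds of the form $C^{|\alpha|+1}\alpha!$ survive differentiation and composition with $e^{\pm tB}$. These compositions are also bounded on each Sobolev space, uniformly for $t\in[0,T]$.

Thus the new coefficients satisfy (A2) and (A3), and $\|\partial^\alpha f(t)\|_{H^\sigma}\le C_\sigma^{|\alpha|+1}\alpha!$ for each $\sigma$. It suffices to prove (i) and (ii) for $v$.

### 2.2. Gårding's inequality

For $\nu\in\mathbb Z^n$, let $P_\nu$ be the projection onto frequencies in $\nu+[0,1)^n$, and put $\langle\nu\rangle=(1+|\nu|^2)^{1/2}$. We equip $H^\sigma$ with the equivalent Hilbert norm
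$$
\|w\|_\sigma=\|J^\sigma w\|_{L^2},\qquad J^\sigma=\sum_\nu\langle\nu\rangle^\sigma P_\nu,
$$
and write $\|Dw\|_\sigma^2=\sum_p\|D_pw\|_\sigma^2$. The next lemma is standard. We include its proof for completeness.

**Lemma 1.** *Let $\sigma\in\mathbb R$, and let $M>|\sigma|+n+2$ be an integer. For $a\in C_b^\infty(\mathbb R^n)$,*
$$
\|aw\|_\sigma\le C\|a\|_{C^M_b}\|w\|_\sigma,\qquad \|[J^\sigma,a]w\|_0\le C\|a\|_{C^M_b}\|w\|_{\sigma-1}.
$$

*Proof.* We may assume that $\|a\|_{C_b^M}=1$ and, by density, that $\hat w$ has compact support. The function $\varphi=e^{-i\nu\cdot y}P_\nu w$ has frequencies in the unit cube, so $\|a\varphi\|_M\le C\|\varphi\|_0$ by the product rule. Therefore
$$
\|P_\mu aP_\nu w\|_0=\|P_{\mu-\nu}(a\varphi)\|_0\le C\langle\mu-\nu\rangle^{-M}\|P_\nu w\|_0 .
$$
The corresponding blocks of $J^\sigma a$ and $[J^\sigma,a]$ are $P_\mu aP_\nu$ multiplied by $\langle\mu\rangle^\sigma$ and by $\langle\mu\rangle^\sigma-\langle\nu\rangle^\sigma$. Peetre's inequality and the mean value theorem give
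$$
\langle\mu\rangle^\sigma\le C\langle\mu-\nu\rangle^{|\sigma|}\langle\nu\rangle^\sigma,\qquad
|\langle\mu\rangle^\sigma-\langle\nu\rangle^\sigma|\le C\langle\mu-\nu\rangle^{|\sigma|+2}\langle\nu\rangle^{\sigma-1}.
$$
Both claims now follow from Young's inequality $\ell^1*\ell^2\subset\ell^2$ on $\mathbb Z^n$. ∎

In particular, $A(t):H^s\to H^{s-2}$ is bounded uniformly in $t$. So the solutions of (3) are exactly the functions $v\in L^\infty(0,T;H^s)$ with
$$
v(t)=u_0+\int_0^t(Av+f)\,d\theta\quad\text{in }H^{s-2},\qquad 0\le t\le T. \tag{4}
$$
The integrands here and below are weakly, hence strongly, measurable. Time derivatives of Lipschitz functions are taken almost everywhere.

For $z\in\mathbb C^n$, define translation by $z$ through the Taylor series
$$
\tau_z\varphi=\varphi(\cdot+z)=\sum_\alpha\frac{z^\alpha}{\alpha!}\partial^\alpha\varphi .
$$
By (A3), there is $\rho>0$ such that these series converge in every $C^M_b$ for the coefficients of $A$, and in $H^s$ for $f$. The convergence and the bounds are uniform for $|z|<\rho$ and $t\in[0,T]$. Let $A_z$ be the operator obtained from $A$ by applying $\tau_z$ to its coefficients.

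We have $\|\tau_z\tilde a_{jk}-\tilde a_{jk}\|_{L^\infty}\le C|z|$. Put $\lambda=1/(4\Lambda)$. After decreasing $\rho$, (A2) gives
$$
\operatorname{Re}\sum_{j,k}(\tau_z\tilde a_{jk})\,\zeta_k\bar\zeta_j\ge2\lambda|\zeta|^2\qquad(\zeta\in\mathbb C^m,\ |z|<\rho). \tag{5}
$$

**Lemma 2.** *For each $\sigma\in\mathbb R$ there is $C$ such that, for $|z|<\rho$, $t\in[0,T]$ and $w\in H^{\sigma+2}$,*
$$
\operatorname{Re}(A_zw,w)_\sigma\le-\lambda\|Dw\|_\sigma^2+C\|w\|_\sigma^2 .
$$

*Proof.* Let $W=J^\sigma w$. The $D_j$ are skew-symmetric and commute with $J^\sigma$. Hence the second-order part of $A_z$ contributes
$$
-\sum_{j,k}\big((\tau_z\tilde a_{jk})D_kW,D_jW\big)_0-\sum_{j,k}\big([J^\sigma,\tau_z\tilde a_{jk}]D_kw,D_jW\big)_0 .
$$
Apply (5) to the first sum. Apply Lemma 1 to the second sum and to the lower-order terms, using $\|D_kw\|_{\sigma-1}\le C\|w\|_\sigma$. This gives
$$
\operatorname{Re}(A_zw,w)_\sigma\le-2\lambda\|Dw\|_\sigma^2+C\|Dw\|_\sigma\|w\|_\sigma+C\|w\|_\sigma^2 .
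$$
The middle term is at most $\lambda\|Dw\|_\sigma^2+C\|w\|_\sigma^2$. ∎

### 2.3. Paths

This is the only place in the proof where (A1) is used.

**Lemma 3.** *There is $\varepsilon>0$ with the following property. Let $0<t_0\le T$, and let $z\in\mathbb C^n$ satisfy $\max_i|z_i|\le\varepsilon t_0^{r+1/2}$. Then there are smooth functions $h:[0,t_0]\to\mathbb C^n$ and $c:[0,t_0]\to\mathbb C^m$ with*
$$
h(0)=0,\quad h(t_0)=z,\quad |h|<\rho,\qquad h'\cdot\nabla=\sum_pc_pD_p,\qquad\int_0^{t_0}|c|^2\,dt\le1 .
$$

*Proof.* By (A1), there are linear forms $\ell_{pq}$ such that $\zeta=\sum_{p,q}\ell_{pq}(\zeta)B^qe_p$ for all $\zeta\in\mathbb C^n$. Take $\zeta=e^{tB}z$ and apply $e^{-tB}$:
$$
z=\sum_{p=1}^m\sum_{q=0}^r\ell_{pq}(e^{tB}z)\,(-\partial_t)^q\big(e^{-tB}e_p\big).
$$
Fix $\chi\in C_c^\infty(]0,1[)$ with integral $1$. Multiply this identity by $t_0^{-1}\chi(t/t_0)$ and integrate by parts. We obtain $z=h(t_0)$, where
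$$
h(t)=\int_0^t\sum_pc_p(\theta)e^{-\theta B}e_p\,d\theta,\qquad
c_p(t)=\sum_{q=0}^r\partial_t^q\Big[t_0^{-1}\chi(t/t_0)\,\ell_{pq}(e^{tB}z)\Big].
$$
Since $t_0\le T$, we have $|c|\le C|z|t_0^{-r-1}\le C\varepsilon t_0^{-1/2}$. Thus $\int_0^{t_0}|c|^2\le C\varepsilon^2$ and $|h|\le C\varepsilon\sqrt T$, with $C$ independent of $\varepsilon$. Choose $\varepsilon$ small. ∎

## 3. Proof of (i) and (ii)

**Step 1: truncation.** Let $\Pi_N=\sum_{|\nu|\le N}P_\nu$ and $E_N=\Pi_NL^2$. All Sobolev norms are equivalent on $E_N$, so $\Pi_NA(t)$ is bounded on $E_N$, uniformly in $t$. By Picard iteration, the linear ordinary differential equation
$$
v_N'=\Pi_N(Av_N+f),\qquad v_N(0)=\Pi_Nu_0, \tag{6}
$$
has a Lipschitz solution $v_N:[0,T]\to E_N$.

On $E_N$, the operator $\tau_z$ is the bounded Fourier multiplier $e^{iz\cdot\xi}$, and it is an entire function of $z$. For $\varphi\in E_N$ and $|z|<\rho$,
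$$
\tau_z\Pi_N(A\varphi+f)=\Pi_N(A_z\tau_z\varphi+\tau_zf). \tag{7}
$$
Indeed, both sides are holomorphic in $z$, and they agree for real $z$.

**Step 2: the energy estimate.** Let $t_0,z,h,c$ be as in Lemma 3, and put $w(t)=\tau_{h(t)}v_N(t)\in E_N$. By (6) and (7),
$$
w'=\Pi_N(A_hw+\tau_hf)+\sum_pc_pD_pw,\qquad w(0)=\Pi_Nu_0 .
$$
Take the $H^s$ inner product with $w$. The projection $\Pi_N$ drops out, because it is self-adjoint and fixes $w$. Lemma 2 and the bound $\|\tau_hf\|_s\le C$ give
$$
\begin{aligned}
\frac12\frac d{dt}\|w\|_s^2&\le-\lambda\|Dw\|_s^2+|c|\,\|Dw\|_s\|w\|_s+C\|w\|_s^2+C\|w\|_s\\
&\le C\,(1+|c|^2)\,(1+\|w\|_s^2).
\end{aligned}\tag{8}
$$
Since $\int_0^{t_0}|c|^2\le1$, Grönwall's lemma yields
$$
\|\tau_zv_N(t_0)\|_s\le C_0:=C(1+\|u_0\|_s)\qquad\text{whenever }\max_i|z_i|\le\varepsilon t_0^{r+1/2}.
$$

**Step 3: Cauchy's inequalities.** The entire $H^s$-valued function $z\mapsto\tau_zv_N(t_0)$ has Taylor coefficients $\partial^\alpha v_N(t_0)/\alpha!$. We have just bounded it on a polydisc. Therefore
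$$
\|\partial^\alpha v_N(t_0)\|_s\le C_0\,\alpha!\,\big(\varepsilon t_0^{r+1/2}\big)^{-|\alpha|}\qquad(0<t_0\le T,\ \alpha\in\mathbb N^n). \tag{9}
$$

**Step 4: the limit.** By (9) with $\alpha=0$, a subsequence of $(v_N)$ converges weakly in $L^2(0,T;H^s)$ to some $v$. For each $t$, the linear map $\varphi\mapsto\int_0^tA\varphi\,d\theta$ is bounded from $L^2(0,T;H^s)$ to $H^{s-2}$. Also, the self-adjoint operators $\Pi_N$ tend strongly to the identity. Hence, for every $t$,
$$
v_N(t)=\Pi_N\Big(u_0+\int_0^t(Av_N+f)\,d\theta\Big)\rightharpoonup u_0+\int_0^t(Av+f)\,d\theta\quad\text{in }H^{s-2}.
$$
By dominated convergence, this limit equals $v(t)$ for almost every $t$. We take it as the definition of $v(t)$ for all $t$. Then (4) holds, and (9) passes to $v$ by weak lower semicontinuity of the norm. This proves existence and (2).

**Step 5: uniqueness.** By (4), the difference $w$ of two solutions is bounded in $H^s$ and Lipschitz in $H^{s-2}$, with $w'=Aw$ and $w(0)=0$. Lemma 2 with $z=0$ and $\sigma=s-2$ gives $\frac d{dt}\|w\|_{s-2}^2\le C\|w\|_{s-2}^2$. Thus $w=0$. ∎

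## 4. Proof of (iii)

Fix $I=[t_1,T]$ with $0<t_1<T$. By (2) and Sobolev embedding,
$$
\|\partial^\alpha u(t)\|_{L^\infty(\mathbb R^n)}\le C^{|\alpha|+1}\alpha!\qquad(t\in I).
$$
So $u(t)\in\mathcal A(\mathbb R^n)$. In particular, $u(t)$ extends to a bounded holomorphic function on a strip around $\mathbb R^n$, uniformly for $t\in I$.

On $I$, both $v$ and $\partial_tv=Av+f$ are bounded in every $H^\sigma$. Hence all spatial derivatives of $v$, and so of $u$, are jointly continuous. Differentiating (1) repeatedly then shows that $u\in C^\infty(I\times\mathbb R^n)$.

These two facts imply smoothness with values in analytic functions, by an argument that does not use the equation. Fix $R>0$ and expand
$$
u(t,R\cos\theta_1,\dots,R\cos\theta_n)=\sum_{\beta\in\mathbb N^n}\gamma_\beta(t)\prod_i\cos(\beta_i\theta_i).
$$
Let $\|\cdot\|$ be the supremum norm on $I$. The left side is holomorphic and bounded on a fixed strip in $\theta$, so $\|\gamma_\beta\|\le Ce^{-4\kappa|\beta|}$ for some $\kappa>0$. It is also smooth in $(t,\theta)$, so $\|\gamma_\beta^{(j)}\|\le C_j$ uniformly in $\beta$. The classical Landau–Kolmogorov inequality on $I$,
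$$
\|\gamma^{(j)}\|^2\le C_j\,\|\gamma\|\,\big(\|\gamma\|+\|\gamma^{(2j)}\|\big),
$$
improves this to $\|\gamma_\beta^{(j)}\|\le C_je^{-2\kappa|\beta|}$.

Let $Q_k$ be the Chebyshev polynomials, defined by $Q_k(\cos\theta)=\cos k\theta$. The set $U=\{R\cos\theta:|\operatorname{Im}\theta|<\kappa\}^n$ is a complex neighbourhood of $[-R,R]^n$. On $U$ we have $|\prod_iQ_{\beta_i}(x_i/R)|\le e^{\kappa|\beta|}$. Therefore the series
$$
u(t,x)=\sum_\beta\gamma_\beta(t)\prod_iQ_{\beta_i}(x_i/R)
$$
converges uniformly on $I\times U$, together with each of its time derivatives. So $u$ is $C^\infty$ from $I$ to the Banach space of bounded holomorphic functions on $U$. By Cauchy's inequalities, this space maps continuously into $\mathcal A(]-R,R[^n)$. Since $t_1$ and $R$ are arbitrary, (iii) follows. ∎

## 5. Sharpness

This section is not needed for the proof. Take $(a_{jk})=\mathrm{Id}$, $b_\ell=0$ and $g=0$. Then (3) has the explicit solution
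$$
\hat v(t,\xi)=\exp\Big(-\int_0^t\sum_p(\xi\cdot e^{-\theta B}e_p)^2\,d\theta\Big)\,\hat u_0(\xi). \tag{10}
$$

**The exponent $r+\frac12$ is optimal.** Let $r$ be the least integer for which (A1) holds. Choose a unit vector $\eta$ orthogonal to all $B^qe_p$ with $q<r$. Then $\eta\cdot e^{-\theta B}e_p=O(\theta^r)$, so the integral in (10) is $O(1)$ at $\xi=t^{-r-1/2}\eta$. Hence the operator $u_0\mapsto\nabla v(t)$ has norm at least $C^{-1}t^{-r-1/2}$ on $H^s$. By the uniform boundedness principle, (2) with any smaller exponent fails for some $u_0\in H^s$, already for $|\alpha|=1$.

**Time derivatives need not be bounded on $\mathbb R^n$.** Consider $\partial_tu+x_1\partial_2u=\partial_1^2u$ on $\mathbb R^2$, and fix $t_0>0$. Suppose that $\partial_tu(t_0)$ is bounded for every $u_0\in H^s$. Then so is $x_1\partial_2u(t_0)$, and the closed graph theorem gives
$$
\|x_1\partial_2u(t_0)\|_{L^\infty}\le C\|u_0\|_{H^s}.
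$$
But $u(t,x_1-R,x_2-Rt)$ is also a solution, and its initial datum has the same norm. Letting $R\to\infty$ forces $\partial_2u(t_0)=0$ for every $u_0$, which contradicts (10).
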